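# Large deviations for the fractional Brownian rough path by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millet and Sanz-Solé proved a large deviation principle, in the $p$-variation topology, for the rough path above fractional Brownian motion with Hurst parameter $H\in(\frac14,\frac12)$. We give a proof of about one page. It uses only that the rough path is, by definition, an almost sure limit of polynomials of bounded degree. Lagrange interpolation along a random line makes this convergence uniform on compact sets that carry all but an exponentially small part of the small-noise measure. No covariance estimate, Wiener chaos, hypercontractivity, Young integration or contraction principle is needed.

## 1. Introduction

### The theorem

Fix $H\in(\frac14,\frac12)$ and $p\in(1,4)$ with $Hp>1$, and put $n=[p]\le 3$. Let $W$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H$. Let $\mu$ be its law on $E=C_0([0,1];\mathbb R^d)$, with the supremum norm. Write $\mathcal H\subset E$ for the Cameron–Martin (reproducing kernel) space, and set
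$$K_r=\{h\in\mathcal H:\ |h|_{\mathcal H}\le r\}.$$

Consider tuples $X=(X^1,\dots,X^n)$ of continuous maps $X^j:\{0\le s\le t\le1\}\to(\mathbb R^d)^{\otimes j}$ that vanish on the diagonal. Let $B$ be the Banach space of those for which
$$\|X\|=\max_{1\le j\le n}\Big(\sup_{(t_l)}\sum_l|X^j_{t_{l-1},t_l}|^{p/j}\Big)^{j/p}<\infty ,$$
the supremum being over partitions of $[0,1]$. Rough paths of roughness $p$ form a subset of $B$, and the $p$-variation distance is $d_p(X,Y)=\|X-Y\|$.

For $x\in E$, let $x(m)$ be the linear interpolation of $x$ on the grid of mesh $2^{-m}$. Define $F_m(x)\in B$ by
$$F_m(x)^j_{s,t}=\int_{s<u_1<\dots<u_j<t}dx(m)_{u_1}\otimes\dots\otimes dx(m)_{u_j}.$$
Put
$$D=\{x\in E:\ F_m(x)\text{ converges in }B\},\qquad F(x)=\lim_m F_m(x)\quad(x\in D).$$
Then $\mathcal D_p=F(D)$ is the set of geometric rough paths obtained from these linear interpolations. The fractional Brownian rough path $F(W)$ is defined by the following result.

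**Existence theorem (Coutin–Qian [CQ]).** $\mu(D)=1$.

We prove the main theorem of [MS], which is part (b) below, together with its by-product (a).

**Theorem 1.**

(a) *We have $\mathcal H\subset D$, and $F_m\to F$ uniformly on each $K_r$.*

(b) *As $\varepsilon\to0$, the laws of $F(\varepsilon W)$ satisfy a large deviation principle on $(\mathcal D_p,d_p)$ with the good rate function*
$$I(X)=\begin{cases}\frac12|X^1_{0,\cdot}|_{\mathcal H}^2&\text{if }X^1_{0,\cdot}\in\mathcal H,\\ +\infty&\text{otherwise.}\end{cases}$$
*That is, the sublevel sets of $I$ are compact, and for closed $C$ and open $G$,*
$$\limsup_{\varepsilon\to0}\varepsilon^2\log \mathbb P(F(\varepsilon W)\in C)\le-\inf_C I,\qquad \liminf_{\varepsilon\to0}\varepsilon^2\log \mathbb P(F(\varepsilon W)\in G)\ge-\inf_G I.$$
*The same holds on the space of all geometric rough paths, and on $B$, with $I=+\infty$ outside $\mathcal D_p$.*

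Since $x(m)\to x$ uniformly, $F(x)^1_{0,\cdot}=x$ for $x\in D$. The rate function can therefore be written as
$$I(F(h))=\tfrac12|h|_{\mathcal H}^2\quad(h\in\mathcal H),\qquad I=+\infty\ \text{ outside }F(\mathcal H).\tag{1}$$

### Earlier proofs

I know of three routes to Theorem 1. Like the present one, each starts from the existence of $F(W)$.

1. **Millet and Sanz-Solé [MS]** follow the Brownian argument of Ledoux, Qian and Zhang [LQZ]. They estimate each of the three levels twice, once for $W$ and once for $h\in K_r$. This uses a dyadic bound for $d_p$, the covariance estimates of [CQ] and hypercontractivity. Schilder's theorem and the extended contraction principle finish the proof.

2. **Friz and Victoir [FV]** give the shortest proof I know that is written for rough paths. It covers more Gaussian processes, and the Hölder topology. They get exponentially good approximations from hypercontractivity and the equivalence of moments on Banach-valued Wiener chaos. They treat $K_r$ separately, by embedding $\mathcal H$ in a space of paths of finite $q$-variation, $q<2$, and using Young integration. Schilder's theorem and the extended contraction principle then give the result in the uniform topology. The Garsia–Rodemich–Rumsey lemma and the inverse contraction principle strengthen the topology.

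3. **The large deviation theorem for Banach-valued Wiener chaos** is due to Borell [B2] and Ledoux [L1], [L2, Ch. 5]. Hairer and Weber [HW, §3] give a version for enhanced noises, and Chiusole and Friz [CF] a framework that includes Gaussian rough paths. On this route one develops vector-valued chaos and proves its large deviation theorem. One then decomposes $F(W)$, discards the lower chaoses, and identifies the contribution of the top chaos with $F(h)$.

### What is new

The contribution is the proof, and specifically Lemma 2. The lemma replaces both the stochastic and the deterministic estimates above by one interpolation identity, and it works directly in the $p$-variation norm. In particular, the condition on the Cameron–Martin space that [MS] and [FV] verify separately is automatic.

The idea is seen most easily in the inclusion $\mathcal H\subset D$. Since $F_m$ is a polynomial of degree at most three,
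$$F_m(h)=4F_m(h+y)-6F_m(h+2y)+4F_m(h+3y)-F_m(h+4y)$$
for every $y\in E$. Take $y=W$. By scaling and the Cameron–Martin theorem, each term on the right converges almost surely. Hence the left side converges. Lemma 2 is a uniform version of this observation.

Recovering a polynomial from its values on a random line is the self-correction trick of complexity theory [BF], [Li]. Poly and Zheng [PZ] use an independent copy and conditioning, together with hypercontractivity, to study almost sure convergence on chaoses. The short passage from Lemma 2 to the two bounds is the classical concentration argument for Gaussian large deviations, as in [L2, Chs. 4–5].

## 2. Ingredients

### Two properties of the approximations

**(P1)** *Each $F_m:E\to B$ is continuous, and $t\mapsto F_m(x+ty)$ is a polynomial of degree at most $n$ for all $x,y\in E$.*

**(P2)** *For each $\lambda>0$, $\lambda W\in D$ almost surely.*

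To check these, write $x(m)=\sum_i\ell_i(x)e_i$. The sum is finite, the $\ell_i(x)$ are the coordinates of $x$ at the grid points, and the $e_i$ are fixed piecewise linear paths. Then
$$F_m(x)^j_{s,t}=\sum_{i_1,\dots,i_j}\ell_{i_1}(x)\cdots\ell_{i_j}(x)\int_{s<u_1<\dots<u_j<t}de_{i_1}(u_1)\otimes\dots\otimes de_{i_j}(u_j).$$
Each integral is continuous in $(s,t)$ and is $O(|t-s|^j)$, so it has finite $p/j$-variation. This gives (P1). Also $F_m(\lambda x)^j=\lambda^jF_m(x)^j$, so $\lambda D=D$, and (P2) follows from $\mu(D)=1$.

By continuity of the $F_m$, the set $D$ and the map $F$ are Borel. Nothing further about rough paths or fractional Brownian motion will be used.

### Three facts about Gaussian measures

These textbook facts hold for every centred Gaussian measure on a separable Banach space; see [Bo, Chs. 2–4] or [L2, Ch. 4].

**Compactness.** Each $K_r$ is compact in $E$.

**The Cameron–Martin formula.** For $h\in\mathcal H$, the law of $W+h$ has density $\exp(\hat h-\frac12|h|_{\mathcal H}^2)$ with respect to $\mu$. Here $\hat h$ is linear in $h$ and has law $N(0,|h|^2_{\mathcal H})$ under $\mu$. By Cauchy–Schwarz, every Borel function $f\ge0$ satisfies
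$$\mathbb E f(W+h)\le e^{|h|_{\mathcal H}^2/2}\,\big(\mathbb Ef(W)^2\big)^{1/2}.\tag{2}$$
If $A=-A$ is Borel, then $\mu(A+h)=\mu(A-h)$. Averaging the two gives
$$\mu(A+h)=e^{-|h|_{\mathcal H}^2/2}\int_A\cosh\hat h\,d\mu\ \ge\ e^{-|h|_{\mathcal H}^2/2}\mu(A).\tag{3}$$

**Concentration.** If $A$ is compact and $\mu(A)\ge\frac12$, then
$$\mathbb P(W\notin A+K_t)\le e^{-(t-2)^2/2}\qquad(t\ge2).\tag{4}$$
This is a weak form of Borell's inequality [B1]. It does not require isoperimetry, and the appendix recalls a proof by integration by parts.

## 3. The proof

**Lemma 2.** *There is a compact set $A=-A\subset E$ with $\mu(A)\ge\frac12$ such that, for every $r\ge0$, the sequence $(F_m)$ converges uniformly on*
$$L_r=\{h+tx:\ h\in K_r,\ |t|\le1,\ x\in A\}.$$

*Proof.* Put
$$\omega_m(x)=1\wedge\sup_{k,l\ge m}\|F_k(x)-F_l(x)\|.$$
This function is Borel. Since $B$ is complete, $(F_m)$ converges uniformly on a set exactly when $\omega_m\to0$ uniformly on that set.

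Let $q_1,\dots,q_{n+1}$ be the Lagrange basis polynomials for the nodes $1,\dots,n+1$. By (P1) we may interpolate in the direction $x$ and then in any direction $y$:
$$F_k(h+tx)=\sum_{a=1}^{n+1}q_a(t)\,F_k(h+ax)=\sum_{a,b=1}^{n+1}q_a(t)\,q_b(0)\,F_k(h+ax+by).$$
Choose $c\ge1$ with $|q_a(t)q_b(0)|\le c$ for all $a,b$ and $|t|\le1$. The coefficients do not depend on $k$, so for all $h,x,y\in E$ and $|t|\le 1$,
$$\omega_m(h+tx)\le c\sum_{a,b=1}^{n+1}\omega_m\big(ax+b(y+h/b)\big).$$
The left side does not depend on $y$. Put $y=W$, take expectations, and remove the shifts $h/b$ by (2). For $h\in K_r$, $|t|\le1$ and $x\in E$ this gives
$$\omega_m(h+tx)\le c\,e^{r^2/2}g_m(x),\qquad\text{where}\quad g_m(x)=\sum_{a,b=1}^{n+1}\big(\mathbb E\,\omega_m(ax+bW)^2\big)^{1/2}.\tag{5}$$

If $W'$ is an independent copy of $W$, then $aW'+bW$ has the law of $\sqrt{a^2+b^2}\,W$. By (P2) it lies in $D$ almost surely. Fubini's theorem and bounded convergence now show that $g_m(x)\to0$ for $\mu$-almost every $x$.

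By Egorov's theorem and inner regularity of $\mu$, we have $g_m\to0$ uniformly on some compact set $A_0$ with $\mu(A_0)\ge\frac12$. Take $A=A_0\cup(-A_0)$. Every point of $L_r$ can be written as $h+tx$ with $h\in K_r$, $|t|\le1$ and $x\in A_0$. So (5) shows that $\omega_m\to0$ uniformly on $L_r$. ∎

*Proof of Theorem 1.* Part (a) follows from $K_r\subset L_r$.

The set $L_r$ is compact, being a continuous image of $K_r\times[-1,1]\times A$. On it, $F$ is a uniform limit of continuous maps, hence uniformly continuous. Since $A$ is bounded,
$$\sup_{h\in K_r,\ x\in A}\|F(h+\varepsilon x)-F(h)\|\longrightarrow0\qquad(\varepsilon\to0).\tag{6}$$
We first prove (b) on $B$.

*Sublevel sets.* By (1), $\{I\le r^2/2\}=F(K_r)$, which is compact.

*Upper bound.* Let $C\subset B$ be closed. We may assume $\inf_CI>0$. Take $r>0$ with $r^2/2<\inf_CI$. The compact set $F(K_r)$ is disjoint from $C$, so it is at positive distance from $C$. By (6), $F(K_r+\varepsilon A)$ is disjoint from $C$ for small $\varepsilon$. Then (4) gives
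$$\mathbb P(F(\varepsilon W)\in C)\le\mathbb P(W\notin A+K_{r/\varepsilon})\le e^{-(r-2\varepsilon)^2/(2\varepsilon^2)}.$$
Hence $\limsup_{\varepsilon\to0}\varepsilon^2\log\mathbb P(F(\varepsilon W)\in C)\le-r^2/2$. Let $r^2/2$ increase to $\inf_CI$.

*Lower bound.* Let $G\subset B$ be open, and let $h\in\mathcal H$ satisfy $F(h)\in G$. By (6), $F(h+\varepsilon A)\subset G$ for small $\varepsilon$. Then (3) gives
$$\mathbb P(F(\varepsilon W)\in G)\ge\mu(A+h/\varepsilon)\ge\tfrac12\,e^{-|h|_{\mathcal H}^2/(2\varepsilon^2)}.$$
Hence $\liminf_{\varepsilon\to0}\varepsilon^2\log\mathbb P(F(\varepsilon W)\in G)\ge-\frac12|h|^2_{\mathcal H}$. Optimize over $h$ and use (1). If there is no such $h$, then $\inf_GI=\infty$ and there is nothing to prove.

*Subspaces.* Let $\mathcal D_p\subset M\subset B$. Almost surely $F(\varepsilon W)\in M$, and $I=\infty$ outside $M$. Intersecting $C$ or $G$ with $M$ therefore changes neither side of the bounds. So the principle holds on $M$, and in particular on $\mathcal D_p$ and on the space of geometric rough paths. ∎

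## 4. Remarks

**Other processes and norms.** The proof applies to any centred Gaussian measure on a separable Banach space $E$, any Banach space $B$, and any maps satisfying (P1) and (P2) for some $n$. The rate function is then
$$I(X)=\inf\{\tfrac12|h|^2_{\mathcal H}:\ h\in\mathcal H,\ F(h)=X\}.$$
The only extra point is that $\{I\le r^2/2\}=F(K_r)$ even if $F$ is not injective. Indeed, if $I(X)\le r^2/2$, the sets $K_s\cap F^{-1}(X)$, $s>r$, are nested, compact and nonempty, so they have a common point.

For example, whenever the lifted dyadic interpolations of a centred continuous Gaussian process converge almost surely in a Hölder rough path norm, the large deviation principle holds in that norm. If they converge only in probability, apply the result to an almost surely convergent subsequence.

**Exponentially good approximation.** The main intermediate statement of [MS] also follows from Lemma 2. Given $\delta,r>0$, we have $\|F_m-F\|\le\delta$ on $L_r$ for all large $m$. For such $m$, inequality (4) gives
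$$\limsup_{\varepsilon\to0}\varepsilon^2\log\mathbb P\big(\|F_m(\varepsilon W)-F(\varepsilon W)\|>\delta\big)\le-r^2/2 .$$
So the left side tends to $-\infty$ as $m\to\infty$.

**Scope.** Section 3 of [MS] gives an integral formula for $F(h)$ in terms of the Volterra kernel. That is a separate result, which the large deviation principle does not need, and it is not reproved here.

## Appendix: a proof of (4)

This argument is standard and is included for completeness. Its first step is the covariance method of [BGH].

*Finite dimensions.* Let $X,Y$ be independent standard Gaussian vectors in $\mathbb R^k$. Let $f$ be smooth and 1-Lipschitz with $\mathbb Ef(X)=0$. For $\lambda\ge0$ put $g=e^{\lambda f}$ and $M(\lambda)=\mathbb Eg(X)$.

The vectors $U=X\cos\theta+Y\sin\theta$ and $V=dU/d\theta$ are independent and standard Gaussian, and $X=U\cos\theta-V\sin\theta$. Integration by parts in $V$ gives
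$$-\frac{d}{d\theta}\mathbb E[g(X)f(U)]=-\mathbb E[g(X)\nabla f(U)\cdot V]=\sin\theta\ \mathbb E[\nabla g(X)\cdot\nabla f(U)]\le\lambda M(\lambda)\sin\theta .$$
Integrating over $[0,\pi/2]$ yields $M'(\lambda)\le\lambda M(\lambda)$, so $M(\lambda)\le e^{\lambda^2/2}$. By mollification and Markov's inequality, every 1-Lipschitz $f$ satisfies
$$\mathbb P\big(f(X)-\mathbb Ef(X)\ge s\big)\le e^{-s^2/2}\qquad(s\ge0).$$

Let $Z\subset\mathbb R^k$ be closed with $\mathbb P(X\in Z)\ge\frac12$, and take $f=\operatorname{dist}(\cdot,Z)$. The bound for $-f$ with $s=\mathbb Ef(X)$ shows that $\mathbb Ef(X)\le\sqrt{2\log2}<2$. The bound for $f$ then gives
$$\mathbb P(\operatorname{dist}(X,Z)>t)\le e^{-(t-2)^2/2}\qquad(t\ge2).\tag{7}$$

*Passage to $E$.* Choose $\varphi_1,\varphi_2,\ldots\in E^*$ separating points, and put $\pi_k=(\varphi_1,\dots,\varphi_k)$. Let $T$ be the symmetric square root of the covariance matrix of $\pi_kW$, so that $\pi_kW$ has the law of $TX$.

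The set $\pi_k(K_t)$ is the image under $T$ of the closed Euclidean ball of radius $t$. Indeed, both sets are compact and convex, and by the reproducing property both have support function $u\mapsto t|Tu|$. Applying (7) to $Z=\{z:Tz\in\pi_k(A)\}$ gives
$$\mathbb P\big(\pi_kW\notin\pi_k(A+K_t)\big)\le e^{-(t-2)^2/2}.$$
Since $A+K_t$ is compact and the $\varphi_i$ separate points, these events increase to $\{W\notin A+K_t\}$ as $k\to\infty$. This proves (4). ∎
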